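\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Scaling Laws and Fate of the Gas Reservoir in the Bubble Model of Active Phase Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dense phase of active particles contains gas bubbles whose areas $a$ follow an approximate power law, so far characterized by fitted exponents. We derive the scaling laws for the Smoluchowski kinetics of the reduced bubble model of Shi {\it et al.} [Phys. Rev. Lett. {\bf 125}, 168001 (2020)]. The distribution is of the form $a^{-3/2}\ln(a_*/a)$, whose local exponent exceeds $3/2$ and drifts. In coexistence with a gas reservoir, the cutoff grows as $S^{3/2}/\ln S$ over a range of system sizes $S$, to be compared with the measured exponent $1.48(5)$. This growth stops when bubbles fill a fraction $x_c$ of the dense phase, and the reservoir survives at infinite size if the gas fraction exceeds $x_c$. If bubbles shrink at a rate $a^\beta$, the bulk exponent is $\max(3/2,2-\beta)$ for every collision kernel bounded above and below.
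\end{abstract}
\maketitle

Motility-induced phase separation~\cite{CT} often produces a liquid filled with bubbles~\cite{Shi,Caporusso,Nakano}. One proposed cause is reverse Ostwald ripening, by which large bubbles lose gas to small ones~\cite{Tjhung}; hexatic order is another~\cite{Langford}. Shi {\it et al.}~\cite{Shi} measured a distribution $n(a)\sim a^{-\alpha}$ with a cutoff $a_c\sim S^\gamma$. They found $\alpha=1.75(5)$, $\gamma=1.40(5)$ in an active lattice gas, and $\alpha=1.77(2)$, $\gamma=1.48(5)$ in a reduced model of disks that nucleate, diffuse, merge and shrink. They asked whether these exponents are universal, and conjectured that at all densities the bubbles eventually absorb the outer gas.

Later simulations have not produced a single picture. Adachi found $\alpha\approx1.75$ in active mixtures and left the infinite-size state open~\cite{Adachi}. Fausti, Cates and Nardini found $\alpha\approx1.6$ in a field theory. There, and in a different bubble model, they saw the outer gas survive beyond a threshold gas fraction~\cite{Fausti}. To our knowledge, neither the exponents nor the threshold have been derived.

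Aggregation theory offers a starting point. Coalescence with injection gives $\alpha=3/2$~\cite{Hayakawa,KRB}, and size-independent evaporation causes a phase transition~\cite{KR,MKB}. Cueille and Sire let clusters {\it grow} at a rate $a^\beta$ and obtained, by scaling arguments, $\alpha=\min(3/2,2-\beta)$ for a constant kernel~\cite{CS}. Logarithmic corrections are known for collisional evaporation~\cite{Connaughton}. The bubble problem differs in that clusters shrink, at a rate set by gas conservation, and exchange gas with a reservoir.

In this Letter we determine the steady states of the kinetic equation of the reduced model. We obtain $\alpha=3/2$ with a logarithmic factor, $\gamma=3/2$, and a threshold above which the conjecture of Ref.~\cite{Shi} fails for this equation. The four results, labeled (I) to (IV), are proved in the appendices. They concern the kinetic equation, which is a mean-field description of the disks.

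{\it Kinetic bubble model.} Bubbles of radius $r_0$ nucleate at a rate $k_n$ per unit area, diffuse with a constant coefficient $D$, and merge with a kernel $K(a,b)$. We measure areas in units of $a_0=\pi r_0^2$. Between collisions,
\begin{equation}
\dot a=-\kappa\,v(a),\qquad v(a)=a^\beta-1,
\end{equation}
with $\kappa$ fixed by conservation of gas. In Ref.~\cite{Shi} a bubble of radius $r$ shrinks in proportion to $r-r_0$. We read this as a loss of area, so that $\beta=1/2$. In two dimensions $K$ depends on the radii only through logarithms in the dilute limit~\cite{KRB}. We thus take $\beta=1/2$ and $K=K_0$ constant, except in result (II).

We use $N_0=\sqrt{2k_n/K_0}$, $t_0=N_0/k_n$ and $\ell_0=\sqrt{Dt_0}$ as units of number density, time and length, and set $k=\kappa t_0$, $\theta=K/K_0$. At position $x$, the bubble density is a finite measure $n(da)$ on $a\ge1$. Writing $\av g=\int g\,n(da)$, a steady state obeys
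\begin{equation}\label{kin}
\partial_x^2\av g+\iint\theta\,[g(a+b)-g(a)-g(b)]\,n(da)n(db)+g(1)-k\av{vg'}=0
\end{equation}
for all smooth $g$ with $g$ and $vg'$ bounded. We follow the gas content $m=\av a$, the density $N_>(a)$ of bubbles larger than $a$, and the transform $\phi(s)=\av{1-e^{-sa}}$. An exponent $\alpha$ corresponds to $N_>\propto a^{1-\alpha}$.

In coexistence, the dense phase is a slab $0<x<L$ whose interfaces absorb bubbles, so $n=0$ there. We must also specify how the reservoir returns gas. We treat it as a bubble of infinite radius, which by the shrinking rule loses an area $\kappa r_0/2$ per unit time and length of interface. Equating this with the diffusive flux of expelled gas gives
\begin{equation}\label{res}
m'(0)=\lambda k,\qquad \lambda=\frac{K_0\ell_0}{4\pi Dr_0}.
\end{equation}
This condition determines $k$. The parameter $\lambda\propto k_n^{-1/4}$ is large when nucleation is rare. Below, $A\simeq B$ means $A/B\to1$, and $A\asymp B$ means that $A/B$ lies between two positive constants.

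{\it Critical phase coexistence.} Let $\bar m$ be the average of $m$ over the slab. Bubbles then fill a fraction $x_b=a_0N_0\bar m$ of it.

(I) {\it For every $L$ and $\lambda$ there is exactly one steady state. Let $L,\lambda\to\infty$ with $L\ll\lambda\ln\lambda$, and define}
\begin{equation}\label{cross}
z=\frac{L\ln L}{2\sqrt\pi\,\lambda},\qquad u_*=\frac{2}{1+\sqrt{1+4z}},\qquad a_c=u_*^2L^4 .
\end{equation}
{\it Then $\bar m\simeq u_*^2L^2/12$, and the distribution takes the scaling form}
\begin{equation}\label{form}
L^2\phi(\sigma/a_c,L\xi)\to\Phi(\sigma,\xi),
\end{equation}
{\it where $\Phi\ge0$ solves $\partial_\xi^2\Phi=\Phi^2-\sigma$ and vanishes at $\xi=0,1$. In particular, for $\lambda/\ln\lambda\ll L\ll\lambda\ln\lambda$,}
\begin{equation}\label{gamma}
a_c\simeq2\sqrt\pi\,\frac{\lambda L^3}{\ln L},\qquad \bar m\simeq\frac{\sqrt\pi}{6}\,\frac{\lambda L}{\ln L}.
\end{equation}

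Since $S\propto L^2$ at fixed aspect ratio, Eq.~\eqref{gamma} gives $\gamma=3/2$. Narrower slabs ($z\ll1$) have $\gamma=2$.

The mechanism is simple. Shrinking recycles most of the nucleated gas, and only a fraction $u_*^2$ reaches the interfaces. That fraction must match the supply from the reservoir, so $u_*^2\propto\lambda k/L$. Bubbles escape when their collision rate $u_*/\sqrt a$ falls to the diffusive rate $L^{-2}$, which gives $a_c\propto\lambda kL^3$. The logarithm comes from $k\simeq\sqrt\pi/\ln L$.

The value $\gamma=3/2$ agrees with the $1.48(5)$ measured for the disks. The data of Ref.~\cite{Shi} imply an exponent $\gamma(2-\alpha)\approx0.34$ for the bubble fraction. This is below our $1/2$, in the direction in which the logarithm acts. We have not attempted a fit.

{\it Microphase-separated liquid.} We now consider homogeneous states, with gas content $m=M$. Here we allow any $0<\beta<1$ and a general kernel, into which pair correlations may be absorbed. We only assume that
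\begin{equation}\label{hyp}
\bar\theta(s)\equiv\frac{1}{\phi(s)^2}\iint\theta\,(1-e^{-sa})(1-e^{-sb})\,n(da)n(db)\in[1,\Lambda]
\end{equation}
for $0<s\le1$. This holds whenever $1\le\theta\le\Lambda$.

(II) {\it Every homogeneous steady state with $M<\infty$ satisfies, for $0<s\le1$,}
\begin{equation}\label{gen}
\phi(s)\asymp\sqrt s\,Q(s),\qquad Q(s)=\int_0^s\min(M,kt^{-\beta})\,\frac{dt}{\sqrt t}.
\end{equation}
{\it Set $a_*=(M/k)^{1/\beta}$. For large $M$ and $1\le a\le ca_*$, with $c$ a small constant,}
\begin{equation}\label{table}
\begin{array}{lll}
\beta<1/2:\quad&N_>\asymp a^{\beta-1},&a_*\asymp M^{1/\beta};\\
\beta=1/2:&N_>\asymp a^{-1/2}\ln(a_*/a)/\ln a_*,\quad&a_*\asymp(M\ln M)^2;\\
\beta>1/2:&N_>\asymp a^{-1/2},&a_*\asymp M^2 .
\end{array}
\end{equation}
{\it Bubbles larger than $b$ hold at most a fraction $C(a_*/b)^\beta$ of the gas. All constants depend only on $\beta$ and $\Lambda$, and are bounded by powers of $\Lambda$. For $\theta=1$ there is exactly one such state for each $M>1$.}

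Hence $\alpha=\max(3/2,2-\beta)$. Because the dependence on $\Lambda$ is polynomial, a kernel that varies by powers of $\ln M$ gives the same exponent. So $\alpha$ is universal with respect to nucleation and collision rates, but not with respect to the shrinking law. The value $7/4$ is exact for $\beta=1/4$, although we know no microscopic reason to select that value.

The reduced model sits at the marginal point, where we can be more precise.

(III) {\it For $\beta=1/2$ and $\theta=1$, $M$ is finite for every $k>0$. As $k\to0$,}
\begin{align}
M&\asymp k^{2-\ln2}\,e^{2\sqrt\pi/k},\label{M}\\
N_>(a)&\simeq\frac{k}{4\pi}\,\frac{\ln(a_*/a)}{\sqrt a}\qquad(1\ll a\ll a_*).\label{tail}
\end{align}
{\it In the regime of (I), Eq.~\eqref{tail} also holds at $x=L\xi$, $0<\xi<1$, for $1\ll a\ll a_c$.}

The right side of Eq.~\eqref{tail} has the local exponent
\begin{equation}
\alpha_{\rm eff}=\frac32+\frac1{\ln(a_*/a)} .
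\end{equation}
It equals $1.77$ at $a\approx a_*/40$ and decreases slowly toward smaller areas. This suggests that the measured $\alpha$ is an effective exponent, which would explain the parameter dependence mentioned in Ref.~\cite{Shi}.

{\it Fate of the reservoir.} The growth in Eq.~\eqref{gamma} ends when shrinking, instead of expulsion, sets the cutoff.

(IV) {\it Fix a sufficiently large $\lambda$ and let $L\to\infty$. Then $k$ increases to a limit $k_c$, and $\bar m\to M(k_c)\asymp\lambda^2$. Since $a_0N_0\lambda^2=K_0/(8\pi D)$,}
\begin{equation}\label{xc}
x_b\to x_c\asymp K_0/D ,
\end{equation}
{\it with constants independent of all parameters.}

For small $K_0/D$ we have $x_c<1$. In a box of length $L_x$ and gas fraction $x_g$, conservation of liquid reads $1-x_g=(1-x_b)L/L_x$. The reservoir therefore occupies a fraction
\begin{equation}
1-\frac L{L_x}=\frac{x_g-x_b}{1-x_b}\;\longrightarrow\;\frac{x_g-x_c}{1-x_c}.
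\end{equation}
For $x_g<x_c$, large boxes admit no slab state with a reservoir, as in Ref.~\cite{Shi}. For $x_g>x_c$, a macroscopic reservoir coexists with a microphase-separated liquid of bubble fraction $x_c$, as in Ref.~\cite{Fausti}. A homogeneous solution still exists in that case. However, it has $k<k_c$, and at such $k$ a flat interface collects more gas than it loses (Appendix E). Both reported scenarios thus occur in one model.

{\it Conclusion.} For the kinetic bubble model, we have replaced the two fitted power laws by derived ones, and shown that the reservoir survives above a threshold whose order of magnitude does not depend on the nucleation rate.

The scope of these results is limited in several ways. Results (I), (III) and (IV) neglect excluded volume and the logarithmic size dependence of $K$. Restoring these may change the powers of the logarithms and the value of $x_c$. Results (I) and (IV) also rely on the exchange rule~\eqref{res}. We prove nothing about dynamical stability, the $t^{0.22}$ coarsening law of Ref.~\cite{Shi}, or the particle models themselves. A direct test for the disks would be to plot $\sqrt a\,N_>(a)$ against $\ln a$, which Eq.~\eqref{tail} predicts to be a straight line.

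\bigskip
{\it Appendix A: Bulk estimates.} Here $0<s\le1$, and $c,C$ denote positive constants. Define
\[
u=\phi/\sqrt s,\qquad \mu=\phi/s,\qquad \Psi=\av{v(1-e^{-sa})},\qquad f=(1-e^{-s})/s .
\]
Note that $0\le1-f\le s/2$, and that $\mu$ increases to $M$ as $s\to0$. Taking $g=1-e^{-sa}$ in Eq.~\eqref{kin} gives
\begin{equation}\label{A1}
\bar\theta u^2=f-k\av{ve^{-sa}} .
\end{equation}
Letting $s\to0$ shows that $k\av v\le1$, with equality if $M<\infty$. Thus
\[
\bar\theta u^2=(1-k\av v)+k\Psi-(1-f).
\]
At $s=1$, Eq.~\eqref{A1} gives $1\ge\phi(1)^2\ge(1-2/e)/\Lambda>1/(4\Lambda)$. By concavity of $\phi$, $u^2\ge s/(4\Lambda)$, so $1-f\le2\Lambda u^2$. It follows that
\begin{equation}\label{A2}
k\Psi\le3\Lambda u^2,\qquad\text{and}\qquad u^2\le k\Psi\ \text{ if }M<\infty .
\end{equation}

The inequality $1-e^{-w}-we^{-w}\le w^\beta(1-e^{-w})$ gives $-s^2\partial_s\mu\le s^\beta(\Psi+\phi)$. With Eq.~\eqref{A2},
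\[
\partial_s(1/\mu)\le s^{\beta-1}(3\Lambda/k+1/\mu).
\]
Gronwall's lemma yields
\begin{equation}\label{A3}
\mu(s)\ge c\min(M,ks^{-\beta}),
\end{equation}
also when $M=\infty$. Since $\mu\le M$, this proves Eq.~\eqref{gen} for $s\le s_*\equiv1/a_*$. At $s=1$ it gives $\min(M,k)\le C$, so $k\le C$ when $M$ is large.

Next, let $W(s)=\int_0^s\phi(t)t^{-1-\beta}dt$. Because $\int_0^w(1-e^{-t})t^{-1-\beta}dt\asymp(1+w^{-\beta})(1-e^{-w})$, we have
\begin{equation}
W\asymp\Psi+s^{-\beta}\phi<\infty .
\end{equation}
If $M=\infty$, Eq.~\eqref{A3} gives $W\ge ck\int_0^st^{-2\beta}dt$. Hence $M$ is finite whenever $\beta\ge1/2$.

Let $M<\infty$ and $s_*\le s\le1$. Equation~\eqref{A3} gives $ks^{-\beta}\phi\le Cu^2$, so $kW\asymp u^2$ by Eq.~\eqref{A2}. As $\partial_sW=us^{-1/2-\beta}$,
\[
\partial_s\sqrt{kW}\asymp ks^{-1/2-\beta}=Q'(s).
\]
At $s_*$ we have $\sqrt{kW}\asymp ks_*^{1/2-\beta}\asymp Q(s_*)$. Integration gives $u\asymp Q$, which is Eq.~\eqref{gen}.

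To return to real space, note that
\[
\phi(\delta s)-2\delta\phi(s)\le N_>(1/s)\le2\phi(s)\qquad(0<\delta<1).
\]
For $s\ge2s_*$, splitting the integral $Q$ at $s/2$ gives $Q\ge2sQ'[1+(2^\beta-1)/\sqrt2]$. Thus $sQ'/Q\le1/2-\eta$ for some $\eta(\beta)>0$, and $\phi(\delta s)\ge c\delta^{1-\eta}\phi(s)$ if $\delta s\ge2s_*$. Fixing $\delta$ small gives $N_>(a)\asymp\phi(1/a)$ for $1\le a\le\delta a_*/2$.

Evaluating $Q$, with $k$ fixed by $Q(1)\asymp\phi(1)\asymp1$, gives Eq.~\eqref{table}. Finally, divide the first inequality of Eq.~\eqref{A2} by $s$ and let $s\to0$. This gives $\av{a^{1+\beta}}\le CMa_*^\beta$ for large $M$, and Markov's inequality bounds the gas in bubbles larger than $b$.

\medskip
{\it Appendix B: Existence and monotonicity.} From now on $\theta=1$. We use a recursion on a tree, of the kind used for parking and depinning models~\cite{GP,HMP}.

The total density $N=\av1$ obeys $N''=N^2-1$, so $N\le1$ by the maximum principle. Add fictitious bubbles of zero area with density $1-N$, and set $v(0)=0$. Then $n$ is a probability law, and for $g(0)=0$ Eq.~\eqref{kin} becomes
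\[
(2-\partial_x^2)\av g+k\av{vg'}=g(1)+\iint g(a+b)\,n(da)n(db).
\]
By Duhamel's formula, this says that $n$ at $x$ is the law of the following variable $X$. A Brownian particle with generator $\partial_x^2$ starts at $x$ and lives for an exponential time $T$ of rate 2. If it touches an interface, $X=0$. Otherwise, with probability $1/2$, $X=1$. With probability $1/2$, it splits into two independent copies that return $X'$ and $X''$, and $X$ is obtained by shrinking $X'+X''$ for a time $T$ under $\dot a=-kv(a)$.

The branching is critical, so the tree is almost surely finite. The steady state at given $k$ therefore exists and is unique. For each tree, $X$ is continuous and nonincreasing in $k$, and nondecreasing when the slab is enlarged.

Moreover, $X$ equals its value $X_\infty$ in the homogeneous system unless some particle touches an interface. For one interface at distance $d$, the probability $q$ of this event solves $q''=q^2$ with $q(0)=1$, so $q=6/(d+\sqrt6)^2$. In a slab,
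\begin{equation}\label{B1}
{\rm Prob}(X\ne X_\infty)\le12/d^2,\qquad d=\min(x,L-x).
\end{equation}

In the homogeneous system, $M(k)$ is finite for large $k$ and tends to 1 as $k\to\infty$. It is infinite at $k=0$, where $\phi^2=1-e^{-s}$. The set where $M=\infty$ is closed, because the bound $\mu\ge cks^{-\beta}$ passes to the limit in $k$. Above this set, $M$ is continuous and strictly decreasing, and it diverges at the lower end by monotone convergence. Each $M>1$ is thus attained exactly once, which completes (II).

\medskip
{\it Appendix C: The marginal case.} From now on $\beta=1/2$, so $M<\infty$. In this appendix, primes denote derivatives in $y=\ln s$, and
\[
\eps=k/(4\sqrt\pi),\qquad\nu=2-2\ln2 .
\]
Equation~\eqref{A1} now holds for all $s>0$, and $u\le\min(1,e^{-y/2})$. Differentiating it gives $2uu'=s\partial_sf+ks\av{vae^{-sa}}$. The first term lies in $[-s/2,0]$. The second lies in $[0,ku]$, since $w^{3/2}e^{-w}\le1-e^{-w}$. Using $u\ge\sqrt s/2$ for $s\le1$, and $|u'|\le u/2$ for $s>1$ (concavity of $\phi$), we get
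\begin{equation}\label{C1}
-e^{y/2}/2\le u'\le k/2 .
\end{equation}

The shrinking term is a half-derivative of $\phi$:
\[
\av{\sqrt a\,e^{-sa}}=\int_s^\infty\frac{\partial_t\phi(t)\,dt}{\sqrt{\pi(t-s)}}
=\frac1{2\sqrt\pi}\int_0^\infty[1+\omega(r)]\,(u+2u')(y+r)\,dr ,
\]
where $\omega(r)=(1-e^{-r})^{-1/2}-1$. This function decays as $e^{-r}$ and has integral $2\ln2$. By Eq.~\eqref{C1}, the last integral equals $\int_y^\infty u-\nu u(y)+O(k+e^{y/2})$. Substituting in Eq.~\eqref{A1}, we find for $y\le0$ and small $k$
\begin{equation}\label{C2}
(u-\nu\eps)^2=P+O(\eps^2+e^y),\qquad P(y)=1+k-2\eps\int_y^\infty u .
\end{equation}

Here $P(0)=1+O(\eps)$ and $0<P'=2\eps u\le2\eps$. Set $p=\sqrt P$ wherever $P\ge\eps^2$. For $y\ge-1/(4\eps)$ we have $p\ge1/2$, and for smaller $y$ we have $e^y\le\eps^2$. Since $\nu<1$, $u-\nu\eps+p\ge(1-\nu)p$, so Eq.~\eqref{C2} gives
\begin{equation}\label{C3}
\frac{p'}\eps=\frac up=1+\frac{\nu\eps}p+O\Big(\frac{\eps^2}{p^2}+e^y\Big).
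\end{equation}
Consequently,
\[
(p/\eps-\nu\ln p)'=1+O(\eps^2/p^2+e^y).
\]
Fix a large $C_0$. While $y\le-C_0$ and $p\ge C_0\eps$, Eq.~\eqref{C3} gives $p'\ge\eps/2$. Hence $p=C_0\eps$ at some finite $y_*$, and the error term has a bounded integral over $[y_*,0]$. On this interval,
\begin{equation}\label{C4}
p/\eps-\nu\ln p=1/\eps+y+O(1).
\end{equation}
In particular $e^{-y_*}\asymp\eps^\nu e^{1/\eps}$, and $u(y_*)\asymp k$.

Equation~\eqref{gen} now reads $u\asymp k\ln(1+\sqrt{sa_*})$, so that
\begin{equation}\label{C5}
u(s)\asymp k\ \text{ implies }\ sa_*\asymp1 .
\end{equation}
Thus $a_*\asymp\eps^\nu e^{1/\eps}$, and $M=k\sqrt{a_*}$ gives Eq.~\eqref{M}. Equations~\eqref{C3} and \eqref{C4} then give
\begin{equation}\label{C6}
u(s)\simeq\eps\ln(sa_*)\quad(1/a_*\ll s\ll1),\qquad\eps\ln a_*\to1 .
\end{equation}

For $1\ll a\ll a_*$, it follows that $\phi(\sigma/a)/\phi(1/a)\to\sqrt\sigma$. The function $w\mapsto N_>(aw)$ is monotone and has Laplace transform $\phi(\sigma/a)/\sigma$. The continuity theorem for Laplace transforms~\cite{Feller} gives $N_>(a)\simeq\phi(1/a)/\sqrt\pi$, which is Eq.~\eqref{tail}.

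\medskip
{\it Appendix D: The slab.} Primes again denote derivatives in $x$. The symbols $u$, $M$ and $\phi_\infty$ refer to the homogeneous state at the same $k$. Equation~\eqref{kin} gives
\begin{equation}\label{D1}
-\phi''+\phi^2=sG,\qquad G=f-k\av{ve^{-sa}}=F+k\Psi-(1-f),
\end{equation}
where $F(x)=1-k\av v$. Since $X\le X_\infty$, we have $0\le F\le1$ and $m\le M$. Dividing by $s$ and letting $s\to0$ gives $-m''=F$. By symmetry, $m'(0)=\frac12\int_0^LF\,dx$.

The function $\Theta_L(k)=m'(0)/k$ is nondecreasing in $L$. It is continuous in $k$ and decreases strictly from $\infty$ to 0. Condition~\eqref{res}, $\Theta_L(k)=\lambda$, thus has a unique root $k(L)$, nondecreasing in $L$.

For $R\ge2$, define $s_R$ by $\phi_\infty(s_R)=R^{-2}$, and let $u_R=u(s_R)$. Then $1/s_R=u_R^2R^4$, $s_R\le2/R^2$, and $u_R$ decreases with $k$. As $ve^{-sa}\le s^{-1/2}$, Eq.~\eqref{B1} gives $|G(s_d,x)-u_d^2|\le12ku_d$ for $d\ge2$. Together with $0\le\Psi\le\sqrt s\,m$, this yields
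\begin{equation}\label{D2}
u_d^2-12ku_d-k\sqrt{s_d}\,m(x)\le F(x)\le u_d^2+12ku_d+d^{-2}.
\end{equation}

For $2\le d\le R$ we have $u_d\le u_R+2k\ln(R/d)$. Indeed, if $u_d>u_R$ then $\ln(s_d/s_R)\le4\ln(R/d)$, and Eq.~\eqref{C1} applies. Assume now that $u_R\ge k$. In any slab, at points with $d\le R$,
\begin{equation}\label{D3}
F\le u_R^2+Cku_R[1+\ln(R/d)]^2+C\min(1,d^{-2}).
\end{equation}
Also $1/4\le u_2\le u_R(1+2\ln R)$, so $Ru_R^2\ge cR/\ln^2R$.

In a slab of width $2R$, integrating Eq.~\eqref{D3} twice gives $m\le CR^2u_R^2$. At its center, Eq.~\eqref{D2} then gives $F\ge u_R^2-Cku_R$. Now $(0,L)\subset(x-L,x+L)$, and enlarging the slab lowers $F$. Taking $R=L$, we conclude that whenever $u_L\ge k$,
\begin{equation}\label{D4}
F\ge u_L^2-Cku_L,\qquad\frac1L\int_0^L|F-u_L^2|\,dx\le C\Big(ku_L+\frac1L\Big).
\end{equation}

Suppose that $L\to\infty$ and $u_L/k\to\infty$. Then $F/u_L^2\to1$ in mean over the slab, so
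\begin{equation}\label{D5}
m'(0)\simeq Lu_L^2/2,\qquad\bar m\simeq L^2u_L^2/12 .
\end{equation}
At $s=\sigma s_L$ we have $k\Psi\le C\sqrt\sigma\,ku_L$ and $1-f\le\sigma/L^2$, so $G/u_L^2\to1$ in mean as well. By Eq.~\eqref{D1}, the difference $\Delta=L^2\phi(\sigma s_L,L\xi)-\Phi$ obeys
\[
-\partial_\xi^2\Delta+(L^2\phi+\Phi)\Delta=\sigma(G/u_L^2-1),
\]
with zero boundary values. The coefficient of $\Delta$ is nonnegative, so $\Delta\to0$ uniformly.

It remains to show that $u_L\simeq u_*$ and $u_L\gg k$ at the root $k(L)$. Take a trial value $\bar u$ with $1/\ln L\ll\bar u\le1-\delta$. Put $s=1/(\bar u^2L^4)$ and $\eps=w/(4\ln L)$. For fixed $0<w<1$, Eq.~\eqref{C6} gives $u(s)\to1-w$. For fixed $w>1$, $u(s)\le k\sqrt{sa_*}\ll\bar u$. By continuity, some $k\simeq\sqrt\pi(1-\bar u)/\ln L$ has $u(s)=\bar u$, that is, $u_L=\bar u$. At this $k$, Eq.~\eqref{D5} gives
\begin{equation}
\Theta_L\simeq\lambda\,\frac{z\bar u^2}{1-\bar u}.
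\end{equation}
The right side increases with $\bar u$ and equals $\lambda$ at $\bar u=u_*$. The condition $L\ll\lambda\ln\lambda$ ensures $u_*\gg1/\ln L$. The choices $\bar u=(1\pm\delta)u_*$ therefore bracket the root; if the upper one exceeds $1-\delta$, use $u_L\le1$ instead. Since $\delta$ is arbitrary, $u_L\simeq u_*$ and $k=O(1/\ln L)\ll u_L$. This proves (I).

Finally, $u_L\gg k$ implies $a_c\ll a_*$. For $1\ll a\ll a_c$, the homogeneous $N_>(a)$ is then at least $cu_L/\sqrt a\gg L^{-2}$. By Eq.~\eqref{B1}, the interfaces change it only by $O(L^{-2})$ at $x=L\xi$. This completes (III).

\medskip
{\it Appendix E: Saturation.} For small $k$, choose $R$ such that $u_R=C_1k$. This is possible because $u_2\ge1/4$ and $u_R\to0$ as $R\to\infty$. Take the constant $C_1$ so large that Eq.~\eqref{D4} gives $F\ge u_R^2/2$ in a slab of width $R$. By Eq.~\eqref{C5}, $s_R\asymp1/a_*$, and so $R\asymp\sqrt M/k$.

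Let $L\ge2R$. Monotonicity in $L$ gives $m'(0)\ge Ru_R^2/4$. Concavity of $m$ gives $m'(R)\le M/R$, so by Eq.~\eqref{D3}
\[
m'(0)=m'(R)+\int_0^RF\,dx\le M/R+CRu_R^2 .
\]
Both bounds are of order $k\sqrt M$. Hence
\begin{equation}
\Theta_L(k)\asymp\sqrt{M(k)}\qquad(L\ge2R).
\end{equation}

For large $\lambda$, we can therefore choose small $k_-<k_+$ with $M(k_\pm)\asymp\lambda^2$ and $\Theta_L(k_-)>\lambda>\Theta_L(k_+)$ for all large $L$. The root $k(L)$ increases to some $k_c\in[k_-,k_+]$, and $M(k_c)\asymp\lambda^2$. For $k<k_c$ and large $L$ we have $\Theta_L(k)>\lambda$, meaning that the interface gains gas.

Lastly, $m(x)\le M(k(L))$, which tends to $M(k_c)$. Since $k(L)\le k_c$, $m(x)$ is also at least the contribution to $M(k_c)$ from trees that stay within distance $d$ of their root. This contribution tends to $M(k_c)$ as $d\to\infty$. Thus $\bar m\to M(k_c)$, which proves (IV).

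\begin{thebibliography}{99}
\bibitem{CT} M. E. Cates and J. Tailleur, Annu. Rev. Condens. Matter Phys. {\bf 6}, 219 (2015).
\bibitem{Shi} X.-q. Shi, G. Fausti, H. Chat\'e, C. Nardini, and A. Solon, Phys. Rev. Lett. {\bf 125}, 168001 (2020); arXiv:2007.03587.
\bibitem{Caporusso} C. B. Caporusso, P. Digregorio, D. Levis, L. F. Cugliandolo, and G. Gonnella, Phys. Rev. Lett. {\bf 125}, 178004 (2020).
\bibitem{Nakano} H. Nakano and K. Adachi, Phys. Rev. Research {\bf 6}, 013074 (2024).
\bibitem{Tjhung} E. Tjhung, C. Nardini, and M. E. Cates, Phys. Rev. X {\bf 8}, 031080 (2018).
\bibitem{Langford} L. Langford and A. K. Omar, arXiv:2603.17320.
\bibitem{Adachi} K. Adachi, arXiv:2505.08637.
\bibitem{Fausti} G. Fausti, M. E. Cates, and C. Nardini, arXiv:2410.18770.
\bibitem{Hayakawa} H. Hayakawa, J. Phys. A {\bf 20}, L801 (1987); H. Takayasu, I. Nishikawa, and H. Tasaki, Phys. Rev. A {\bf 37}, 3110 (1988).
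\bibitem{KRB} P. L. Krapivsky, S. Redner, and E. Ben-Naim, {\it A Kinetic View of Statistical Physics} (Cambridge University Press, 2010).
\bibitem{KR} P. L. Krapivsky and S. Redner, arXiv:cond-mat/9509129.
\bibitem{MKB} S. N. Majumdar, S. Krishnamurthy, and M. Barma, J. Stat. Phys. {\bf 99}, 1 (2000).
\bibitem{CS} S. Cueille and C. Sire, arXiv:cond-mat/9706208.
\bibitem{Connaughton} C. Connaughton, A. Dutta, R. Rajesh, and O. Zaboronski, EPL {\bf 117}, 10002 (2017).
\bibitem{GP} C. Goldschmidt and M. Przykucki, arXiv:1610.08786.
\bibitem{HMP} Y. Hu, B. Mallein, and M. Pain, arXiv:1811.08749.
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XIII.1. If the Laplace transforms of positive measures converge for all $\sigma>0$, the measures converge vaguely to the measure with the limiting transform.
\end{thebibliography}
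\end{document}
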